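# Additive decision functionals under Bayesian ambiguity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the decision functionals on Bayesian second-order models that are strongly ambiguity averse and whose rankings are unaffected by unrelated positions. No form is assumed for the pure-risk statistic or for the aggregation over models. Under risk aversion, these functionals are exactly the mixtures of Hansen–Sargent two-layer entropic functionals whose outer parameter is at least the inner one. The mixing measure is unique, and no continuity is required. One-sided consistency with Bayesian updating reduces the mixture to a single term. Without risk aversion, we classify the continuous functionals. Smooth models with non-affine statistics then appear, subject to a sharp harmonic-mean condition. The entropic functionals also decide when all risk-averse and ambiguity-averse decision makers, additive or not, agree on the ranking of two large pools of positions. It follows that worst-case expected shortfall over distortion ambiguity irons is a complete test for this agreement.

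## 1 Introduction

A decision maker (DM) who does not know the distribution of a loss may hold a probability over the candidate models. She then faces two questions: how to evaluate the loss under a known model, and how to respond to her doubt about the model. The first is answered by a statistic, such as expected loss or expected shortfall. The second is answered by a rule that extends the statistic to second-order models.

Two kinds of rule are prominent. The smooth model of Klibanoff et al. (2005) takes a nonlinear average of model-specific expected losses. Worst-case rules, following Gilboa and Schmeidler (1989), maximize over a set of models. Van Oosten and Wang (2026) ask for rules that accept a non-affine statistic, support Bayesian updating, and charge more for more dispersed beliefs. They show that the smooth model reproduces an ambiguity-neutral benchmark only for expected loss. They then construct worst-case rules, based on *ambiguity irons*, that work for every statistic. They name alternative constructions and dynamic decision problems as directions for further work.

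We ask which rules survive a very weak dynamic test. Suppose the DM holds a position whose outcome says nothing about two other acts. Its presence should not reverse her ranking of those acts. We obtain the full list of ambiguity-averse rules that pass this test.

For a risk-averse DM, the list consists of the unique mixtures of

$$
\frac1b\log\int \big(\mathbb E^\nu[e^{aX}]\big)^{b/a}\,\pi(\mathrm d\nu),\qquad 0\le a\le b\le\infty, \tag{1}
$$

where $X$ is the loss and $\pi$ is the second-order model (Theorem 3). This is the one-period form of the two-operator criterion of Hansen and Sargent (2007). It is derived here without assuming expected utility at either level. A consistency requirement for informative news leaves a single pair $(a,b)$ (Theorem 4). Without risk aversion the list is strictly longer, and we describe it explicitly (Theorems 1 and 2).

The same analysis gives a result for rules that fail the test, as non-neutral distortion irons with continuous statistics do. For large pools of unrelated positions, the unanimous ranking of all risk-averse and ambiguity-averse DMs is determined by (1). It is also determined by the two-parameter worst-case expected shortfall of Van Oosten and Wang (Theorem 5).

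The pure-risk counterpart of our classification is due to Mu et al. (2024), following Goovaerts et al. (2004), and we use their theorem. Whitmeyer (2026) treats vector-valued risks. Exponential aggregation over models has been characterized within second-order expected utility by Klibanoff et al. (2005), Strzalecki (2011) and Hashidate (2026). We do not assume that class.

Mathematically, the closest work is that of Rubboli et al. (2026), who show that conditional entropies of finite random variables are mixtures of exponential averages of Rényi entropies. We follow their route from a comparison theorem of Fritz (2021) to an integral representation; the last step goes back to Mu et al. (2021). Sign conditions like those in Theorem 1 appear for multivariate Rényi divergences in Farooq et al. (2024). These papers concern majorization and the comparison of experiments. They do not cover monetary losses, general priors, Bayesian updating or ambiguity sets.

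Section 2 states the properties. Section 3 gives the general classification, Section 4 adds risk aversion and updating, and Section 5 treats ambiguity irons and large pools. All proofs are in the appendices.

## 2 Preliminaries

### 2.1 Acts and epistemic laws

Let $\Omega$ be an uncountable Polish space. An *act* is a bounded Borel function on $\Omega$, read as a loss. Let $\Delta$ be the set of probability measures on $\Omega$ with the weak topology, and let $\Pi$ be the set of probability measures on $\Delta$. The *predictive model* of $\pi\in\Pi$ is $\mu_\pi=\int\nu\,\pi(\mathrm d\nu)$. We write $\pi\ge_{\rm cx}\pi'$ if $\int f\,\mathrm d\pi\ge\int f\,\mathrm d\pi'$ for all continuous convex $f$ for which both integrals exist.

Let $\mathcal D_M$ be the set of distributions on $[-M,M]$, and let $\mathcal D_c=\bigcup_M\mathcal D_M$. The stochastic and increasing convex orders on $\mathcal D_c$ are denoted by $\le_{\rm st}$ and $\le_{\rm icx}$.

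The *epistemic law* of an act $X$ under $\pi$ is the law of the random distribution $X_\#\nu$ when $\nu\sim\pi$. It belongs to the set $\mathcal E$ of probability measures carried by some $\mathcal D_M$. Let $\mathcal E_0$ be the finitely supported elements of $\mathcal E$. For independent $Q\sim\eta$ and $Q'\sim\eta'$, let $\eta*\eta'$ be the law of the convolution $Q*Q'$. We write $\bar\eta=\int Q\,\eta(\mathrm dQ)$, and $\eta+c$ for the law obtained by shifting all losses by $c$.

**Definition 1.** A *Bayesian decision functional* is a real-valued map $\rho(X;\pi)$ that is increasing in $X$, satisfies $\rho(c;\pi)=c$ for constants $c$, and depends only on the epistemic law $\eta$ of $X$ under $\pi$.

We write $\rho(X;\pi)=\Phi(\eta)$ and use $\rho$ and $\Phi$ interchangeably. The *pure-risk statistic* is $\gamma(Q)=\Phi(\delta_Q)$. We call $\rho$ *continuous* if, for each $M$, $\Phi$ is weakly continuous on the laws carried by $\mathcal D_M$.

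### 2.2 Three properties

The first property is that of Van Oosten and Wang (2026).

**Property A (Strong ambiguity aversion).** If $\pi\ge_{\rm cx}\pi'$, then $\rho(X;\pi)\ge\rho(X;\pi')$ for every act $X$.

An act $Z$ is *unrelated* to $(X,Y)$ under $\pi$ if two conditions hold. First, $Z$ is independent of $(X,Y)$ under $\pi$-almost every $\nu$. Second, the random laws $Z_\#\nu$ and $(X,Y)_\#\nu$ are independent under $\pi$.

**Property I (Independence of unrelated positions).** If $Z$ is unrelated to $(X,Y)$ and $\rho(X;\pi)\le\rho(Y;\pi)$, then $\rho(X+Z;\pi)\le\rho(Y+Z;\pi)$.

Observing $Z$ leaves the epistemic laws of $X$ and $Y$ unchanged. A DM with a cash-additive functional therefore keeps her ranking after every realization of $Z$. Property I asks that she hold the same ranking beforehand. It is equivalent to *additivity*, $\Phi(\eta*\eta')=\Phi(\eta)+\Phi(\eta')$; see Lemma 1.

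**Property R (Risk aversion).** The statistic $\gamma$ is increasing in the convex order.

### 2.3 Entropic statistics

Let $\overline{\mathbb R}=[-\infty,\infty]$. For $Q\in\mathcal D_c$, define

$$
M_a(Q)=\int e^{ax}Q(\mathrm dx),\qquad K_a(Q)=\frac1a\log M_a(Q).
$$

By continuity in $a$, $K_0$ is the mean, and $K_{-\infty}$ and $K_\infty$ are the endpoints of the support. Let $\mathcal M$ be the compact space of probability measures on $\overline{\mathbb R}$, and set $K_\sigma=\int K_a\,\sigma(\mathrm da)$ for $\sigma\in\mathcal M$.

**Fact 1** (Mu et al., 2024, Theorem 1). *If $\gamma:\mathcal D_c\to\mathbb R$ is increasing for $\le_{\rm st}$, additive under convolution, and satisfies $\gamma(\delta_c)=c$, then $\gamma=K_\sigma$ for a unique $\sigma\in\mathcal M$.*

For $(b,\sigma)\in\overline{\mathbb R}\times\mathcal M$, let $R_{b,\sigma}(\eta)$ be $K_b$ applied to the law of $K_\sigma(Q)$ under $\eta$. For real $b\ne0$, this is

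$$
R_{b,\sigma}(\eta)=\frac1b\log\int e^{bK_\sigma(Q)}\,\eta(\mathrm dQ).
$$

Each $R_{b,\sigma}$ is an additive Bayesian decision functional. For $\eta\in\mathcal E_0$, its value is jointly continuous in $(b,\sigma)$. We write $H_{a,b}=R_{b,\delta_a}$, which is the functional in (1).

## 3 Additive decision functionals

We first determine which $R_{b,\sigma}$ are ambiguity averse. We then show that they generate all the other additive, ambiguity-averse functionals.

### 3.1 The smooth model with a non-affine statistic

The functional $R_{b,\sigma}$ is the exponential smooth model with statistic $K_\sigma$. Applied to beliefs with two models, ambiguity aversion requires

$$
K_\sigma\big((1-t)Q+tQ'\big)\le K_b\big((1-t)\delta_{K_\sigma(Q)}+t\delta_{K_\sigma(Q')}\big) \tag{2}
$$

for all $Q,Q'\in\mathcal D_c$ and $t\in(0,1)$. With the conventions $1/0=\infty$ and $1/\infty=0$, put

$$
J=\int_{[-\infty,0]}|a|^{-1}\sigma(\mathrm da).
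$$

**Definition 2.** The measure $\sigma$ is *admissible*, with *threshold* $\theta(\sigma)$, in either of the following cases.

1. $\sigma([-\infty,0])=1$. Then $\theta(\sigma)=-1/J$.
2. The restriction of $\sigma$ to $(0,\infty]$ is $p\delta_{a_+}$ with $p>0$ and $p/a_+\ge J$. Then $\theta(\sigma)=1/(p/a_+-J)$.

In both cases the threshold is the harmonic mean of $\sigma$. Let $\Xi$ be the set of pairs $(b,\sigma)$ with $\sigma$ admissible and $b\ge\theta(\sigma)$. Let $\Xi_0$ be the subset on which $b\in\mathbb R$ and $\sigma(\mathbb R)=1$.

**Theorem 1.** *Inequality (2) holds if and only if $(b,\sigma)\in\Xi$, and $\Xi$ is compact. When $b\in\mathbb R$ and $\sigma(\mathbb R)=1$, the functional $R_{b,\sigma}$ satisfies Property A if and only if $(b,\sigma)\in\Xi_0$.*

**Example 1.** The statistic $\frac34K_1+\frac14K_{-1}$ is not an expected loss. Its exponential smooth model is strongly ambiguity averse exactly when $b\ge2$. For $\frac12K_1+\frac12K_2$, no value of $b$ works.

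### 3.2 The classification

**Theorem 2.** *Let $\rho$ be a Bayesian decision functional.*

*(i) If $\rho$ satisfies Properties A and I, then there is a probability measure $m$ on $\Xi$ such that*

$$
\Phi(\eta)=\int R_{b,\sigma}(\eta)\,m(\mathrm db,\mathrm d\sigma) \tag{3}
$$

*for every $\eta\in\mathcal E_0$.*

*(ii) The functional $\rho$ is continuous and satisfies Properties A and I if and only if (3) holds on all of $\mathcal E$ for a probability measure $m$ on $\Xi_0$. The restriction of $m$ to $\{b\neq0\}$ is then unique.*

On $\{b=0\}$, the functional $R_{0,\sigma}$ is affine in $\sigma$, so only the average of $\sigma$ matters there.

The pure-risk statistic of (3) is $\gamma=K_{\bar\sigma}$, where $\bar\sigma=\int\sigma\,\mathrm dm$. Fix $\bar\sigma$ with $\bar\sigma(\mathbb R)=1$, and order the corresponding functionals in (ii) pointwise. By Lemma 1(b), the least of them is

$$
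\int H_{a,a}(\eta)\,\bar\sigma(\mathrm da)=\gamma(\bar\eta),
$$

which evaluates acts under the predictive model. This family therefore has all four properties of Van Oosten and Wang (2026): pure-risk consistency, predictive ambiguity neutrality, attitude monotonicity and strong ambiguity aversion. Their Theorem 2 excludes a *single* smooth model when the statistic is not an expected loss. Mixtures of smooth models avoid this obstruction.

## 4 Risk aversion and Bayesian updating

Under risk aversion, the parameter set reduces to the triangle

$$
T=\{(a,b):0\le a\le b\le\infty\},
$$

and continuity is no longer needed.

**Theorem 3.** *A Bayesian decision functional satisfies Properties A, I and R if and only if there is a probability measure $m$ on $T$ such that*

$$
\Phi(\eta)=\int_T H_{a,b}(\eta)\,m(\mathrm da,\mathrm db),\qquad \eta\in\mathcal E.
$$

*The measure $m$ is unique.*

The law of $a$ under $m$ determines the pure-risk statistic. The conditional law of $b-a\ge0$ describes the attitude toward ambiguity. Thus the separation of the two is a consequence of the properties.

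We next consider informative news. After observing an event $B$ with $\mu_\pi(B)>0$, a Bayesian holds the second-order model $\pi_B$. This is the law of $\nu(\cdot\mid B)$ when $\nu$ is drawn from $\nu(B)\pi(\mathrm d\nu)/\mu_\pi(B)$. The following property adapts the acceptance consistency studied by Weber (2006): capital that suffices after every observation should suffice beforehand.

**Property S (Sequential consistency).** For every finite Borel partition of $\Omega$, we have $\rho(X;\pi)\le\max_B\rho(X;\pi_B)$, where $B$ ranges over the cells with $\mu_\pi(B)>0$.

**Theorem 4.** *A Bayesian decision functional satisfies Properties A, I, R and S if and only if it equals $H_{a,b}$ for some $(a,b)\in T$.*

Under pure risk, Kupper and Schachermayer (2009) derive entropic risk measures from time consistency. Theorem 4 is a counterpart for second-order models in which ambiguity aversion remains possible.

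## 5 Ambiguity irons and large pools

Let $g$ be a continuous concave distortion function. The *distortion ambiguity iron* of Van Oosten and Wang (2026) is

$$
\mathcal S(\pi,g)=\{\mu_\xi:\xi\in\Pi,\ \xi(C)\le g(\pi(C))\text{ for all Borel }C\subseteq\Delta\}.
$$

By their Theorems 3 and 6, $\sup_{\nu\in\mathcal S(\pi,g)}\gamma(X_\#\nu)$ is a Bayesian decision functional with Property A.

**Proposition 1.** *Let $\gamma$ be weakly continuous on each $\mathcal D_M$. If this worst-case functional satisfies Property I, then $g$ is the identity.*

These functionals nevertheless carry all the information about large pools. For $\alpha,\beta\in[0,1)$, take $g(x)=\min\{x/(1-\beta),1\}$ and let $\gamma$ be expected shortfall,

$$
\mathrm{ES}_\alpha(Q)=\frac1{1-\alpha}\int_\alpha^1\mathrm{VaR}_s(Q)\,\mathrm ds.
$$

The resulting functional is

$$
W_{\alpha,\beta}(\eta)=\sup\{\mathrm{ES}_\alpha(\bar\xi):\xi\in\mathcal E,\ \xi\le\eta/(1-\beta)\}.
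$$

Let $\mathcal R$ be the class of Bayesian decision functionals that satisfy Property A and are *risk averse in every model*. The latter means that $\Phi(\eta)\le\Phi(\eta')$ whenever $Q\sim\eta$ and $Q'\sim\eta'$ can be coupled with $Q\le_{\rm icx}Q'$. Additivity is not required. Since $\le_{\rm icx}$ is preserved by mixing, $\mathcal R$ contains the distortion-iron functional of every statistic that is increasing for $\le_{\rm icx}$.

**Theorem 5.** *For $\eta,\eta'\in\mathcal E$, the following are equivalent.*

*(i) $H_{a,b}(\eta)\le H_{a,b}(\eta')$ for all $(a,b)\in T$.*

*(ii) For every $\varepsilon>0$, there is $n_0$ such that $\Phi(\eta^{*n})\le\Phi((\eta'+\varepsilon)^{*n})$ for all $n\ge n_0$ and all $\Phi\in\mathcal R$.*

*(iii) For every $\varepsilon>0$, there are infinitely many $n$ such that $W_{\alpha,\beta}(\eta^{*n})\le W_{\alpha,\beta}(\eta'^{*n})+n\varepsilon$ for all $\alpha,\beta\in[0,1)$.*

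The pool size $n_0$ is the same for all DMs. Suppose worst-case expected shortfall prefers one large pool to another at all levels. Then every DM in $\mathcal R$ agrees, up to an arbitrarily small amount per position, whatever her statistic or her way of aggregating models.

## 6 Conclusion

Strong ambiguity aversion and independence of unrelated positions lead to mixtures of exponential smooth models. Risk aversion makes the components Hansen–Sargent functionals, and sequential consistency leaves only one of them. Ambiguity irons accommodate statistics outside this class, including expected shortfall, at the cost of Property I. They still determine the unanimous ranking of large pools.

Our results concern bounded acts. We have not classified discontinuous functionals beyond finitely supported beliefs when risk aversion fails, and Theorem 5 gives no bound on $n_0$.

# Appendices: Proofs and additional results

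## A Additional results needed for the proofs

The space $\Omega$ is Borel isomorphic to every uncountable compact metric space $E$. Hence any random probability measure on $E$, together with any bounded Borel functions on $E$, can be realized by a second-order model and acts.

If $\eta=\sum_ip_i\eta_i$ is a finite mixture, we call $\sum_ip_i\delta_{\bar\eta_i}$ a *pooling* of $\eta$.

**Lemma 1.** *Let $\rho$ be a Bayesian decision functional.*

*(a) If $Q\sim\eta$ and $Q'\sim\eta'$ can be coupled with $Q\le_{\rm st}Q'$, then $\Phi(\eta)\le\Phi(\eta')$.*

*(b) Under Property A, pooling does not increase $\Phi$.*

*(c) Property I holds if and only if $\Phi$ is additive.*

*(d) If $f:\mathcal D_c\to\mathbb R$ is convex and continuous on each $\mathcal D_M$, then $\int f(X_\#\nu)\,\pi(\mathrm d\nu)$ is increasing for $\ge_{\rm cx}$, for every act $X$.*

*Proof.* (a) Realize the quantile coupling of $Q$ and $Q'$ on $\{(x,y)\in[-M,M]^2:x\le y\}$, and use monotonicity of $\rho$.

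(b) Realize each $\eta_i$ by some $\pi_i$, using one common act. Jensen's inequality gives $\pi_i\ge_{\rm cx}\delta_{\mu_{\pi_i}}$ (Van Oosten and Wang, 2026, Proposition 1). Sum these relations with weights $p_i$.

(c) Additivity clearly implies Property I. Conversely, realize $\eta$ and $\eta'$ by unrelated acts $X$ and $Z$, and put $c=\rho(X;\pi)$. Property I, used in both directions, gives $\rho(X+Z;\pi)=\rho(c+Z;\pi)$. The constant $c$ is unrelated to $(Z,\rho(Z;\pi))$, so the same argument gives $\rho(c+Z;\pi)=c+\rho(Z;\pi)$.

(d) For continuous $X$, this follows from the definition of $\ge_{\rm cx}$. For general $X$ and $\pi\ge_{\rm cx}\pi'$, choose uniformly bounded continuous $X_k$ that converge to $X$ almost everywhere for $\mu_\pi+\mu_{\pi'}$. Then $(X_k)_\#\nu$ converges weakly to $X_\#\nu$ for $(\pi+\pi')$-almost every $\nu$. Apply dominated convergence. ∎

**Lemma 2.** *If $K_\sigma$ is increasing in the convex order, then $\sigma([0,\infty])=1$.*

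*Proof.* For $L\ge2$, let $Q_t=(1-t)\delta_0+t\delta_{-L}$. Obtain $Q'_t$ by splitting the atom at $-L$ equally between $-L-1$ and $-L+1$. Put $d_t(a)=(K_a(Q'_t)-K_a(Q_t))/t$, so that $\int d_t\,\mathrm d\sigma\ge0$.

We have $d_t(0)=d_t(\infty)=0$. For $0<a<\infty$,

$$
d_t(a)\le\frac{e^{-aL}(\cosh a-1)}{a(1-t)}\le\frac1{(1-t)(L-1)}.
$$

For $a<0$, we have $d_t(a)\le0$. As $t\downarrow0$, $d_t(a)$ tends to $e^{-aL}(\cosh a-1)/a$, or to $-\infty$ if $a=-\infty$. Fatou's lemma gives $\sigma(\{-\infty\})=0$ and

$$
\int_{a<0}\frac{\cosh a-1}{|a|}\,\sigma(\mathrm da)\le\frac1{L-1}.
$$

Let $L\to\infty$. ∎

**Lemma 3.** *Let $\eta\in\mathcal E$ and $\varepsilon>0$. There are a pooling $\eta^-$ of $\eta$ and a law $\eta^+\in\mathcal E_0$ that dominates $\eta$ as in Lemma 1(a), such that $|H_{a,b}(\eta^\pm)-H_{a,b}(\eta)|\le\varepsilon$ on $T$. In particular, $H_{a,b}(\eta)$ is continuous on $T$.*

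*Proof.* Let $\eta$ be carried by $\mathcal D_M$, and let $r=K_\infty(\bar\eta)$. Choose $A<\infty$ with $K_A(\bar\eta)\ge r-\varepsilon$.

To define $\eta^-$, partition $\mathcal D_M$ into finitely many Borel cells of small 1-Wasserstein diameter. Replace each $Q$ by the $\eta$-barycenter of its cell. To define $\eta^+$, round outcomes up to a fine finite grid of $[-M,r]$ containing $r$. Then round survival probabilities up to multiples of $1/N$, with $N$ large.

Both operations move $\eta$-almost every $Q$ by a uniformly small Wasserstein distance. The map $(a,Q)\mapsto K_a(Q)$ is uniformly continuous on $[0,A]\times\mathcal D_M$, and $K_b$ is 1-Lipschitz for the supremum norm. This gives the claim for $a\le A$.

For $a\ge A$, we have $H_{a,b}(\eta)\ge H_{A,A}(\eta)=K_A(\bar\eta)\ge r-\varepsilon$. The same lower bound holds for $\eta^-$, which has the same barycenter, and for $\eta^+$, which dominates $\eta$. All three values are at most $r$. Continuity follows by uniform approximation. ∎

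## B Proofs accompanying Section 3

**Proof of Theorem 1.** The set of pairs satisfying (2) is closed, hence compact. It is also preserved when $b$ increases.

Let $\mathcal L=L^2(\mathbb R,(1+|a|)\sigma)$. Integrals in Steps 1–3 are over $\mathbb R$. For real $b$, consider the condition

$$
b\Big(\int w\,\mathrm d\sigma\Big)^2\ge\int aw^2\,\mathrm d\sigma\qquad\text{for all }w\in\mathcal L. \tag{4}
$$

For $b=\infty$, read (4) as follows: $\int aw^2\,\mathrm d\sigma\le0$ whenever $\int w\,\mathrm d\sigma=0$. Both integrals are continuous on $\mathcal L$.

*Step 1: for $b>-\infty$, (2) implies (4).* Let $U$ be uniform on $[0,1]$, and define

$$
q(a,x)=\frac{e^{ax}/M_a(U)-1}{a},\qquad q(0,x)=x-\tfrac12.
$$

Then $\int_0^1|q(a,x)|\,\mathrm dx\le C/(1+|a|)$. For bounded $u$ with $\int u\,\mathrm dU=0$, put $w_u(a)=\int_0^1u(x)q(a,x)\,\mathrm dx$. For small $|t|$, the distribution $Q_t=(1+tu)U$ has support $[0,1]$, and

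$$
K_a(Q_t)-K_a(U)=\frac{\log(1+taw_u(a))}{a}=tw_u(a)-\frac{t^2}2aw_u(a)^2+O(|t|^3)
$$

uniformly in $a\in\mathbb R$.

Apply (2) to $Q_t$ and $Q_{-t}$ with equal weights. At $\frac12(\delta_{x+y}+\delta_{x-y})$, the statistic $K_b$ equals $x+by^2/2+O(y^4)$ for real $b$, and $x+|y|$ for $b=\infty$. Letting $t\to0$ gives (4) for $w=w_u$.

We show that the $w_u$ are dense in $\mathcal L$. Let $f$ be orthogonal to all of them, and put $\kappa=(1+|a|)f\sigma$. By Fubini's theorem, $G(x)=\int q(a,x)\,\kappa(\mathrm da)$ is almost everywhere constant on $(0,1)$. On compact subsets of $(0,1)$, the ratio $e^{ax}/M_a(U)$ decays exponentially in $|a|$. Hence $G$ is differentiable there, and

$$
0=G'(x)=\int e^{ax}M_a(U)^{-1}\kappa(\mathrm da),\qquad x\in(0,1).
$$

Uniqueness of two-sided Laplace transforms gives $\kappa=0$, which proves density. This yields (4). For $b=\infty$, we also use that a dense subspace meets the kernel of a continuous linear functional in a dense subset of that kernel.

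*Step 2: for real $b$ and $\sigma(\{\infty\})=0$, (4) implies (2).* Now let $Q_t=(1-t)Q+tQ'$ and $F(t)=\int K_a(Q_t)\,\sigma(\mathrm da)$. Put $w_t(a)=\partial_tK_a(Q_t)$. Direct calculation gives $\partial_tw_t=-aw_t^2$, and $|w_t(a)|\le C/(1+|a|)$ locally uniformly in $t\in(0,1)$. Thus

$$
F'=\int w_t\,\mathrm d\sigma,\qquad F''=-\int aw_t^2\,\mathrm d\sigma,
$$

and (4) gives $b(F')^2+F''\ge0$. The function $F$ is continuous on $[0,1]$. Hence $e^{bF}/b$, or $F$ itself if $b=0$, is convex there. This means

$$
F(t)\le K_b\big((1-t)\delta_{F(0)}+t\delta_{F(1)}\big).
$$

Since $K_{-\infty}(Q_t)$ is at most both $K_{-\infty}(Q)$ and $K_{-\infty}(Q')$, adding the contribution of $-\infty$ gives (2).

*Step 3: solving (4).* Condition (4) forces the restriction of $\sigma$ to $(0,\infty)$ to be $p\delta_{a_+}$ with $p\ge0$. Otherwise some nonzero $w\in\mathcal L$ supported there has integral zero, which violates (4).

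Write $A=\int w\,\mathrm d\sigma$ and $B=\int_{a\le0}w\,\mathrm d\sigma$. If $J=0$, then $B=0$. If $J>0$, the infimum of $\int_{a\le0}|a|w^2\,\mathrm d\sigma$ for given $B$ is $B^2/J$. The lower bound is the Cauchy–Schwarz inequality. It is approached by multiples of $|a|^{-1}\mathbf 1_{\{a\le-\varepsilon\}}$, or attained by multiples of $\mathbf 1_{\{0\}}$ if $\sigma$ has an atom at $0$.

If $p=0$, then $A=B$, and (4) is equivalent to $b\ge-1/J$. If $p>0$, the supremum of $\int aw^2\,\mathrm d\sigma$ for given $A$ is

$$
\sup_B\Big\{\frac{a_+}{p}(A-B)^2-\frac{B^2}{J}\Big\},
$$

with only $B=0$ allowed when $J=0$. Put $s=p/a_+-J$. The supremum equals $A^2/s$ if $s>0$, and $\infty$ if $s<0$. If $s=0$, it equals $0$ for $A=0$ and $\infty$ otherwise. Hence (4) is equivalent to $s\ge0$ and $b\ge1/s$.

*Step 4: an atom at $+\infty$.* Suppose that (2) holds and $v=\sigma(\{\infty\})>0$. Take $Q=\delta_0$ and $Q'=\delta_1$, and let $t\downarrow0$. The left side of (2) tends to $v$, while the right side tends to $0$ unless $b=\infty$. So $b=\infty$.

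Suppose also that $\sigma(\mathbb R)>0$. Take $Q=\frac12(\delta_0+\delta_1)$, so that $K_\sigma(Q)>v$. Choose $y>1$ with $vy<K_\sigma(Q)$. For small $\varepsilon$, the distribution $Q'=(1-\varepsilon)\delta_0+\varepsilon\delta_y$ satisfies $K_\sigma(Q')<K_\sigma(Q)$. As $t\downarrow0$, the left side of (2) tends to $K_\sigma(Q)+v(y-1)$, while the right side equals $K_\sigma(Q)$. This is a contradiction. Hence $\sigma$ is carried by $\{\pm\infty\}$, and $(b,\sigma)\in\Xi$.

*Step 5: conclusion.* Steps 1, 3 and 4 show that (2) implies $(b,\sigma)\in\Xi$. For $b=-\infty$, apply them to every real $b$.

Conversely, Steps 2 and 3 give (2) for the points of $\Xi$ with real $b$. All other points of $\Xi$ are limits of these. Indeed, if $\theta(\sigma)<\infty$, one lets $b\to\pm\infty$. If $\theta(\sigma)=\infty$, one first adds a little mass at $a_+$ when $a_+<\infty$, or moves $a_+=\infty$ to a large finite point.

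Finally, let $b\in\mathbb R$ and $\sigma(\mathbb R)=1$. Then $K_\sigma$ is continuous on each $\mathcal D_M$. Inequality (2) says that $e^{bK_\sigma}/b$, or $K_\sigma$ if $b=0$, is convex. The last assertion follows from Lemma 1(b) and (d). ∎

We use the case $d=1$ of Theorem 8.6 of Fritz (2021), as stated in Section 2.2 of Farooq et al. (2024). In a commutative semiring with a preorder $\preceq$ compatible with both operations, $u$ is *power universal* if $1\preceq u$ and, for all nonzero $x\preceq y$, we have $y\preceq xu^k$ for some $k$.

**Fact 2.** *Let $S$ be such a semiring with a power universal element $u$. Assume that $S$ has no zero divisors and that $x+y=0$ implies $x=y=0$. Let $\|\cdot\|:S\to\mathbb R_+$ be a surjective homomorphism vanishing only at $0$, such that $\|x\|=\|y\|$ if and only if $x$ and $y$ are joined by a finite chain of comparable elements. Let $x,y$ be nonzero, with $\|x\|=\|y\|$ and $y$ power universal. Suppose that:*

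*(a) for every homomorphism $\varphi$ into $(\mathbb R_+,+,\cdot)$ or $(\mathbb R_+,\max,\cdot)$ that vanishes only at $0$ and separates some comparable pair, $\varphi(x)<\varphi(y)$ if $\varphi$ is order preserving, and $\varphi(x)>\varphi(y)$ if $\varphi$ is order reversing;*

*(b) $D(x)<D(y)$ for every order-preserving additive $D:S\to\mathbb R$ with $D(u)=1$ and $D(zz')=D(z)\|z'\|+\|z\|D(z')$.*

*Then $x^n\preceq y^n$ for all large $n$.*

Let $S$ be the semiring of finitely supported nonnegative measures on $\mathcal D_c$, with operations $+$ and $*$. Its unit is $\delta_{\delta_0}$. Let $\preceq_{\rm st}$ be the preorder generated by two moves:

- transfer some mass from $Q$ to $Q'$, where $Q\le_{\rm st}Q'$;
- split some mass at $(1-t)Q+tQ'$ between $Q$ and $Q'$ in the proportions $1-t$ and $t$.

Define $\preceq_{\rm icx}$ in the same way using $\le_{\rm icx}$. By Lemma 1, functionals with Property A respect $\preceq_{\rm st}$ on $\mathcal E_0$, and those in $\mathcal R$ respect $\preceq_{\rm icx}$.

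**Lemma 4.** *Let $\eta,\eta'\in\mathcal E_0$.*

*(a) If $R_{b,\sigma}(\eta)<R_{b,\sigma}(\eta')$ on $\Xi$, then $\eta^{*n}\preceq_{\rm st}\eta'^{*n}$ for all large $n$.*

*(b) If $H_{a,b}(\eta)<H_{a,b}(\eta')$ on $T$, then $\eta^{*n}\preceq_{\rm icx}\eta'^{*n}$ for all large $n$.*

*Proof.* Let $\preceq$ be either preorder. Convolution is affine in each argument and preserves $\le_{\rm st}$ and $\le_{\rm icx}$. So $\preceq$ is compatible with both operations.

Let $\|x\|$ be the total mass, which the moves preserve. Any $x$ carried by $\mathcal D_M$ satisfies

$$
\|x\|\delta_{\delta_{-M}}\preceq x\preceq\|x\|\delta_{\delta_M}.
$$

Hence the assumptions of Fact 2 on $S$ hold with $u=\delta_{\delta_1}$. After shifting both laws by a large constant, we may assume $u\preceq\eta'$. Then $\eta'$ is power universal.

Let $\varphi$ be as in Fact 2(a), and consider $\varphi(t\delta_{\delta_0})$ for $t>0$. For the ordinary sum, this is additive and nonnegative in $t$, so it equals $t$. For the maximum, it is increasing in $t$ and equals $1$ at all $n$ and $1/n$, so it equals $1$.

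The map $\chi(Q)=\log\varphi(\delta_Q)$ is additive and either increasing or decreasing for $\le_{\rm st}$. Thus $\chi(\delta_c)=\beta c$ for some $\beta\in\mathbb R$. If $\beta=0$, then $\chi=0$, and $\varphi$ separates no comparable pair. Hence $\beta\ne0$, and Fact 1 gives $\chi=\beta K_\sigma$ for some $\sigma$. On $\mathcal E_0$, it follows that

$$
\varphi=\exp(\beta R_{b,\sigma}),
$$

where $b=\beta$ for the ordinary sum and $b=\operatorname{sign}(\beta)\infty$ for the maximum. Moreover, $\beta>0$ exactly when $\varphi$ is order preserving.

Now let $D$ be as in Fact 2(b). By Fact 1, $D(\delta_Q)=K_\sigma(Q)$ for some $\sigma$. The product rule gives $D(t\delta_Q)=D(t\delta_{\delta_0})+tK_\sigma(Q)$. Since $D$ is additive and $D(\delta_{\delta_0})=0$, we obtain $D=R_{0,\sigma}$ on $\mathcal E_0$.

In every case, Fact 2 therefore requires $R_{b,\sigma}(\eta)<R_{b,\sigma}(\eta')$ for a functional $R_{b,\sigma}$ that respects $\preceq$. The splitting move gives (2), so $(b,\sigma)\in\Xi$ by Theorem 1. This proves (a).

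For $\preceq_{\rm icx}$, Lemma 2 also gives $\sigma([0,\infty])=1$. By Definition 2, an admissible measure on $[0,\infty]$ is a point mass $\delta_a$, and its threshold is $a$. This proves (b). ∎

**Lemma 5.** *Suppose (3) holds on $\mathcal E_0$ for a probability measure $m$ on $\overline{\mathbb R}\times\mathcal M$. Then $\Phi$ determines the restriction of $m$ to $\{0<|b|<\infty\}$ and the measure $\int_{\{b=\infty\}}\sigma\,\mathrm dm$.*

*Proof.* For $Q,Q'\in\mathcal D_c$ and $k>0$, let

$$
\eta_n=(1-e^{-nk})\delta_{Q^{*n}}+e^{-nk}\delta_{Q'^{*n}}.
$$

Put $w(a)=K_a(Q')-K_a(Q)$ and $z=\int w\,\mathrm d\sigma$. Then, boundedly,

$$
\frac{R_{b,\sigma}(\eta_n)}n-K_\sigma(Q)\longrightarrow
\begin{cases}(z-k/b)_+,&b>0,\\ 0,&b=0,\\ -(-z-k/|b|)_+,&b<0.\end{cases} \tag{5}
$$

So $\Phi$ determines the $m$-integral $I(w,k)$ of the right side.

These functions $w$ form an additive group containing the constants. Their span is dense in $C(\overline{\mathbb R})$. Otherwise, the Jordan decomposition of an annihilating measure would contradict uniqueness in Fact 1. Since $I$ is positively homogeneous in $(w,k)$ and continuous in $w$, it is determined for all $w\in C(\overline{\mathbb R})$ and $k>0$.

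Take $w>0$. Letting $k\to\infty$ determines $\int_{\{b=\infty\}}z\,\mathrm dm$, which proves the second claim. After subtracting this term, we know

$$
F(k)=\int_{\{0<b<\infty\}}(bz-k)_+\,b^{-1}\mathrm dm,\qquad k>0.
$$

Hence we also know

$$
F(0+)-\int_0^\infty F(k)e^{-k}\mathrm dk=\int_{\{0<b<\infty\}}(1-e^{-bz})\,b^{-1}\mathrm dm.
$$

Replacing $w$ by $w+1$ and subtracting determines

$$
\int_{\{0<b<\infty\}}e^{-\int w\,\mathrm d(b\sigma)}\,\frac{1-e^{-b}}b\,\mathrm dm.
$$

This is the Laplace functional of the measure $b\sigma$ under a finite measure that has a known positive density with respect to $m$. It determines $m$ on $\{0<b<\infty\}$. Taking $w<0$ handles negative $b$ in the same way. ∎

**Proof of Theorem 2.** (i) Regard $R(\eta):(b,\sigma)\mapsto R_{b,\sigma}(\eta)$ as an element of $C(\Xi)$. Suppose $R(\eta)\le R(\eta')$, and let $\varepsilon>0$. Lemma 4(a), applied to $\eta$ and $\eta'+\varepsilon$, gives $n\Phi(\eta)\le n\Phi(\eta')+n\varepsilon$ for large $n$. Hence $\Phi(\eta)\le\Phi(\eta')$.

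By additivity, the rule

$$
\frac{R(\eta)-R(\eta')}n\longmapsto\frac{\Phi(\eta)-\Phi(\eta')}n
$$

is therefore a well-defined, monotone, $\mathbb Q$-linear map on a rational subspace of $C(\Xi)$. It fixes all real constants, so it has norm one. Extend it to the closure of this subspace, and then to $C(\Xi)$ by the Hahn–Banach theorem. The extension has norm one and value one at the constant $1$. By the Riesz theorem, it is integration against a probability measure $m$.

(ii) Suppose in addition that $\rho$ is continuous. As $t\downarrow0$, the laws

$$
\delta_{(1-t)\delta_0+t\delta_{\pm1}}\qquad\text{and}\qquad(1-t)\delta_{\delta_0}+t\delta_{\delta_{\pm1}}
$$

converge to $\delta_{\delta_0}$. By (3), their values converge to $\pm\int\sigma(\{\pm\infty\})\,\mathrm dm$ and $\pm m(b=\pm\infty)$, respectively. These limits must vanish, so $m(\Xi_0)=1$.

For any $m$ on $\Xi_0$, the right side of (3) is continuous by dominated convergence. Finitely supported laws are dense, so (3) extends to $\mathcal E$. Conversely, every such mixture is a continuous additive Bayesian decision functional, and it satisfies Property A by Theorem 1. Uniqueness follows from Lemma 5. ∎

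## C Proofs accompanying Section 4

**Proof of Theorem 3.** Assume Properties A, I and R, and take $m$ from Theorem 2(i). Then $\gamma=K_{\bar\sigma}$, so Lemma 2 shows that $m$-almost every $\sigma$ is carried by $[0,\infty]$. Being admissible, such a $\sigma$ equals $\delta_a$ for some $a$, and $b\ge a\ge0$. This gives the representation on $\mathcal E_0$.

For general $\eta$, Lemmas 1 and 3 give $\Phi(\eta^-)\le\Phi(\eta)\le\Phi(\eta^+)$. Both bounds lie within $\varepsilon$ of $\int H_{a,b}(\eta)\,\mathrm dm$. The representation therefore holds on $\mathcal E$.

Conversely, each $H_{a,b}$ is additive and satisfies Property R. It satisfies Property A by Theorem 1 when $b<\infty$, and by continuity on $T$ otherwise. Mixtures inherit these properties.

Lemma 5 determines $m$ on $\{0<b<\infty\}$. It also determines $m$ on $\{b=\infty\}$, because $\sigma=\delta_a$ there. The only remaining point of $T$ is $(0,0)$, so $m$ is unique. ∎

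**Proof of Theorem 4.** Let $0\le a\le b$ with $0<b<\infty$. The function $f(\nu)=\exp(bK_a(X_\#\nu))$ is convex. Hence $f(\nu)\le\sum_B\nu(B)f(\nu(\cdot\mid B))$, omitting cells with $\nu(B)=0$. For $\rho=H_{a,b}$, integration gives

$$
e^{b\rho(X;\pi)}\le\sum_B\mu_\pi(B)\,e^{b\rho(X;\pi_B)}.
$$

This implies Property S. The other points of $T$ follow by continuity.

Conversely, assume all four properties, and take $m$ from Theorem 3. Realize $(1-t)\eta+t\eta'$ on $\{0,1\}\times[-M,M]$, with the first coordinate deterministic under each model and labeling the two components. Observing that coordinate and using Property S gives

$$
\Phi((1-t)\eta+t\eta')\le\max\{\Phi(\eta),\Phi(\eta')\}. \tag{6}
$$

Take $\eta_n$ as in Lemma 5, with $Q=\delta_0$ and $Q'$ supported in $(0,\infty)$. By (5), $H_{a,b}(\eta_n)/n$ tends to

$$
f(a,b)=(K_a(Q')-k/b)_+,
$$

where $f=0$ if $b=0$. Let $c=\int f\,\mathrm dm$ and $\zeta_n=(1-t)\delta_{\delta_{nc}}+t\eta_n$. Then $H_{a,b}(\zeta_n)/n$ tends to $\max\{f,c\}$ for $b>0$, and to $(1-t)c$ for $b=0$.

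Apply (6), and let $n\to\infty$ and then $t\downarrow0$. We obtain $\int\max\{f,c\}\,\mathrm dm\le c$. Since $\int f\,\mathrm dm=c$, it follows that $f=c$ almost surely.

Taking $Q'=\delta_1$ and all rational $k>0$ shows that $b$ is almost surely constant. If $b=0$, then $a=0$. Otherwise, take $Q'$ nondegenerate and $k$ small enough that $f>0$. Then $K_a(Q')$ is almost surely constant. It is strictly increasing in $a$, so $a$ is almost surely constant. ∎

## D Proofs accompanying Section 5

**Proof of Proposition 1.** Under Property I, $\Phi$ is additive. Fact 1 gives $\gamma=K_\sigma$, and continuity of $\gamma$ gives $\sigma(\mathbb R)=1$.

Let $\Psi(P)$ be the value of $\Phi$ at the law of $\delta_x$ when $x\sim P$. By Lemma 1 and Fact 1, $\Psi=K_{\sigma'}$ for some $\sigma'\in\mathcal M$.

Write $P_{p,\varepsilon}=(1-p)\delta_0+p\delta_\varepsilon$, where $p\in(0,1)$ and $\varepsilon>0$. The largest weight that the distortion can place on a model of probability $p$ is $g(p)$. Hence $\Psi(P_{p,\varepsilon})=\gamma(P_{g(p),\varepsilon})$. Dividing by $\varepsilon$ and letting $\varepsilon\downarrow0$ gives

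$$
\sigma'(\mathbb R)\,p+\sigma'(\{\infty\})=g(p).
$$

Since $g$ is continuous with $g(0)=0$ and $g(1)=1$, it is the identity. ∎

**Proof of Theorem 5.** If $\zeta$ is a pooling of $\eta$, then $\zeta^{*n}$ is a pooling of $\eta^{*n}$. This holds because the barycenter of a convolution of laws is the convolution of their barycenters.

(i)⇒(ii). Use Lemma 3 with error $\varepsilon/3$ to obtain $\eta^+$ and a pooling $\zeta'$ of $\eta'$. Then $H_{a,b}(\eta^+)<H_{a,b}(\zeta'+\varepsilon)$ on $T$. By Lemma 4(b), there is $n_0$ such that, for all $n\ge n_0$ and all $\Phi\in\mathcal R$,

$$
\Phi(\eta^{*n})\le\Phi((\eta^+)^{*n})\le\Phi((\zeta'+\varepsilon)^{*n})\le\Phi((\eta'+\varepsilon)^{*n}).
$$

The outer inequalities follow from Lemma 1(a) and (b).

(ii)⇒(iii). Each $W_{\alpha,\beta}$ belongs to $\mathcal R$ and is cash additive.

(iii)⇒(i). Fix $0<a\le b<\infty$, and write $k=-\log(1-\alpha)$ and $\ell=-\log(1-\beta)$. Jensen's inequality gives $\mathrm{ES}_\alpha\le K_a+k/a$. For any $\omega\in\mathcal E$ and any probability measure $\xi\le e^\ell\omega$, it also gives

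$$
M_a(\bar\xi)\le\Big(\int M_a^{b/a}\,\mathrm d\xi\Big)^{a/b}\le e^{\ell a/b}e^{aH_{a,b}(\omega)}.
$$

Taking $\omega=\eta'^{*n}$, we obtain

$$
W_{\alpha,\beta}(\eta'^{*n})\le nH_{a,b}(\eta')+k/a+\ell/b\qquad\text{for all }\alpha,\beta. \tag{7}
$$

For a matching lower bound, let $\zeta$ be a pooling of $\eta$ with $r$ atoms in $\mathcal D_M$, where $M$ is an integer. The law $\zeta^{*n}$ has at most $(n+1)^r$ atoms. One of them, say $Q$ with mass $p$, satisfies

$$
p\,e^{bK_a(Q)}\ge(n+1)^{-r}e^{bnH_{a,b}(\zeta)}.
$$

Cover $[-nM,nM]$ by the intervals $[j,j+1)$, for integers $|j|\le nM$. For one such $j$,

$$
e^{a(j+1)}Q([j,\infty))\ge\frac{M_a(Q)}{2nM+1}.
$$

Choose $1-\beta=p$ and $1-\alpha=Q([j,\infty))$. Then $\xi=\delta_Q$ is feasible in the definition of $W_{\alpha,\beta}(\zeta^{*n})$, and $\mathrm{ES}_\alpha(Q)\ge j$. The last two displays give

$$
W_{\alpha,\beta}(\eta^{*n})\ge W_{\alpha,\beta}(\zeta^{*n})\ge j\ge nH_{a,b}(\zeta)+k/a+\ell/b-O(\log n),
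$$

where the implied constant depends only on $a,b,r$ and $M$.

Combine this with (7) and (iii), divide by $n$, and let $n\to\infty$ along the indices in (iii). This yields $H_{a,b}(\zeta)\le H_{a,b}(\eta')+\varepsilon$. By Lemma 3, $H_{a,b}(\zeta)$ can be taken arbitrarily close to $H_{a,b}(\eta)$. Hence (i) holds for $0<a\le b<\infty$, and on all of $T$ by continuity. ∎
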